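\documentclass[twocolumn,amssymb,amsmath,aps,pra]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Many-body spin noise of a dipole-coupled atomic vapor in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dense alkali vapors, spin noise spectroscopy shows broadened resonances, a broad low-frequency component and a variance that grows faster than the density. The first two effects have been simulated with two atoms only, and the third has no microscopic theory. We solve a kinetic model of $N\to\infty$ driven atoms undergoing resonant dipole-dipole collisions, to all orders in the probe field and in the collision strength. All three effects follow in closed form. The linewidth contains a term quadratic in density that involves at least three atoms, and the broad component is the spin noise of the excited state. We prove that, far from resonance, interatomic correlations always increase the variance, but by less than half the projection noise. For the $\mathrm{D}_2$ line of rubidium, we also show that the Faraday noise can be superlinear in density without any correlation.
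\end{abstract}

\maketitle

Spin noise spectroscopy (SNS) reads the dynamics of a spin ensemble from the fluctuating Faraday rotation of a probe beam \cite{crooker,sinitsyn}. In atomic vapors, its theory covers spin-exchange collisions \cite{mouloudakis}, as well as the optical excitation \cite{fomin} and the transport \cite{yuan} of independent atoms. Much less is known about atoms coupled by the resonant dipole-dipole interaction (DDI). Many-body spin models have been derived for weakly driven atoms at fixed positions \cite{agarwal}, but they do not describe a hot gas.

Two experiments have reached this regime. Above $10^{14}\,\mathrm{at.cm}^{-3}$, Delpy \textit{et al.} \cite{delpy24} observed a strong broadening of the rubidium spin resonances and a broad low-frequency noise. They reproduced both by simulating two atoms, with an added noise operator and a geometry redrawn after a chosen correlation time. They read the broadening as inhomogeneous, and converted the width of the broad component into an interaction range of $4\,\mu$m. The same group later found a superlinear growth of the variance with density and attributed it to positive interatomic correlations \cite{delpy26}. That work notes that the two-body model misses the amplitude of the broad component, and leaves a many-body theory as an open problem.

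In this letter, we give such a theory for the level scheme of Ref.~\cite{delpy24}. We replace the pair by $N$ atoms and the redrawn geometry by ballistic collisions, so that no correlation time or noise operator has to be chosen. We obtain the exact spin correlation function of this model for $N\to\infty$, including the correlations between atoms, and then compare it with the published measurements.

\paragraph{Many-body model.}
Each atom has $J=1/2$ ground and excited levels. It is thus the product of a spin, with Pauli matrices $\sigma_\mu$, and of a two-level system with projectors $P_g,P_e$ and $\tau^-=\ket g\bra e$. The probe propagates along $z$, with Rabi frequency $\Omega$ and detuning $\Delta$. We take its polarization along the magnetic field axis $x$, and the same Larmor frequency $\omega_L$ in both levels. With $\hbar=1$,
\begin{equation}
H_0=-\Delta P_e+\frac{\Omega}{2}\sigma_x(\tau^++\tau^-)+\frac{\omega_L}{2}\sigma_x .
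\end{equation}
The near-field DDI \cite{lehmberg} between two atoms is
\begin{equation}
V=\frac{\Gamma}{4k^3r^3}\left[\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2-3(\boldsymbol\sigma_1\!\cdot\!\hat{\mathbf r})(\boldsymbol\sigma_2\!\cdot\!\hat{\mathbf r})\right]X,
\label{V}
\end{equation}
where $X=\tau_1^+\tau_2^-+\tau_1^-\tau_2^+$, $\Gamma$ is the decay rate and $k$ the wave number.

At relative speed $v$, a collision is strong within the Weisskopf radius $r_w=(\Gamma/k^3v)^{1/2}$. In Ref.~\cite{delpy24}, $v\simeq470$\,m/s and $r_w\simeq12$\,nm. At the highest density, $n=4\times10^{14}\,\mathrm{cm}^{-3}$, and for $\Delta/2\pi=1.5$\,GHz, one has $nr_w^3\simeq10^{-3}$, $kr_w\simeq0.1$ and $\Delta r_w/v\simeq0.25$. Collisions are therefore binary and short. Consistently, the binary description of excitation transfer in rubidium is found to fail only near $3\times10^{16}\,\mathrm{cm}^{-3}$ \cite{bobrov}.

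We thus use the impact theory of resonant collisions \cite{dyakonov,carrington}. A straight path with impact parameter $r_0$ applies the time-ordered unitary $U=\mathcal T\exp(-i\int V dt)$. Up to a rotation, $U$ depends only on $\varphi=\Gamma/(k^3r_0^2v)$. The collision rate $2\pi nvr_0\,dr_0$ equals $\kappa\,d\varphi/\varphi^2$, with $\kappa=\pi n\Gamma/k^3$ independent of $v$. We write $\av{\cdot}_c$ for the isotropic average over the orientation of the path, followed by $\kappa\int_0^\infty d\varphi/\varphi^2$. The master equation is
\begin{equation}
\dot\rho_N=\sum_i\cL^{(i)}\rho_N+\frac1N\sum_{i<j}\cC^{(ij)}\rho_N ,
\label{ME}
\end{equation}
with $\cC\varrho=\av{U\varrho U^\dagger-\varrho}_c$. The integral converges because the term linear in $\varphi$ averages to zero. The one-body part is
\begin{align}
\cL\rho={}&-i[H_0,\rho]+\gamma_t\left(\tfrac12P_g\tr\rho-\rho\right)\nonumber\\
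&+\frac\Gamma3\sum_\mu\left\{(1+\bar n)\mathcal D[\sigma_\mu\tau^-]+\bar n\,\mathcal D[\sigma_\mu\tau^+]\right\}\rho ,
\end{align}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\gamma_t>0$ is the transit rate. The far-field DDI causes reabsorption of the fluorescence. Following Ref.~\cite{matsko}, we represent it by unpolarized light with $\bar n\ge0$ photons per mode.

Equation~(\ref{ME}) is a driven quantum Kac model \cite{carlen}. It assumes instantaneous, isotropic collisions with random partners, a uniform probe and negligible Doppler shifts. These standard approximations define the model, and the results below are derived from it. The interaction enters through four real rates proportional to $n$. With $u$ the $3\times3$ block of $U$ on the spin triplet for $X=+1$, they are
\begin{align}
\alpha+i\alpha'&=\av{1-\tfrac13\tr u}_c ,\nonumber\\
\beta&=\av{1-\tfrac16(|\tr u|^2-\tr uu^*)}_c ,\nonumber\\
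3\beta+5\eta&=\av{9-|\tr u|^2}_c .
\label{rates}
\end{align}
The proofs use only the following inequalities, established in Appendix~\ref{appA}:
\begin{equation}
|\alpha'|\le\alpha,\qquad 0<\alpha\le12\beta,\qquad 0\le\eta\le3\alpha .
\label{ineq}
\end{equation}

\paragraph{Analytical results.}
Let $\bar\Gamma=(1+2\bar n)\Gamma$ and $\gamma_o=\gamma_t+\bar\Gamma/2+3\alpha/4$. The unpolarized steady state $\rho$ of one atom has spin blocks $\rho_{gg}=q/2$, $\rho_{ee}=p/2$ and $\rho_{eg}=c\,\sigma_x/2$, with $p+q=1$. With $w=q-p$ and $\tilde\Delta=\Delta-\alpha'w/4$, it is fixed by
\begin{equation}
c=\frac{\Omega w/2}{\tilde\Delta+i\gamma_o},\quad
w\Big[\bar\Gamma+\gamma_t+\frac{\Omega^2\gamma_o}{\tilde\Delta^2+\gamma_o^2}\Big]=\Gamma+\gamma_t .
\label{steady}
\end{equation}
As in Ref.~\cite{delpy24}, the observable is the total spin, $S=\sum_i\sigma_z^{(i)}$. Starting from $\rho^{\otimes N}$, we define
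\begin{equation}
C(\tau)=\lim_{t\to\infty}\lim_{N\to\infty}\frac{\av{\{S(t+\tau),S(t)\}}}{2N},
\end{equation}
so that projection noise corresponds to $C(0)=1$.

Our first result holds for all $\Omega$, $\Delta$, $n$ and $\bar n$. Consider the operators $\hat s=\sigma_z$, $\hat h=\sigma_z(P_g-P_e)$ and $\hat d=i\sigma_y\tau^-$. Define a $4\times4$ matrix $M$ by writing the system
\begin{align}
\dot s&=-A_0s+B_0h+2\Omega\,\mathrm{Im}\,d ,\nonumber\\
\dot h&=-ah+bs ,\nonumber\\
\dot d&=(i\tilde\Delta-\gamma_o)d-\frac{i\Omega}{2}s+\frac c4(\alpha h-i\alpha's)
\label{drift}
\end{align}
as $\dot{\mathbf y}=-M\mathbf y$ for $\mathbf y=(s,h,d,d^*)$, where
\begin{align}
A_0&=\gamma_t+\tfrac23\bar\Gamma+\tfrac12\beta, & B_0&=\tfrac23\Gamma+\tfrac12\beta w,\nonumber\\
a&=\gamma_t+\tfrac13\bar\Gamma+\tfrac12\alpha, & b&=\tfrac13\Gamma+\tfrac12\alpha w .
\end{align}
Let $Q$ be the symmetric matrix whose only nonzero entries, with their complex conjugates, are
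\begin{gather}
Q_{ds}=\frac c4(\alpha w-i\alpha'),\qquad Q_{dh}=\frac c4(\alpha-i\alpha'w),\nonumber\\
Q_{dd^*}=\eta|c|^2/3 .
\label{Q}
\end{gather}
Then the correlations between distinct atoms, $K_{jl}=\lim N\av{\hat y_j^{(1)}\hat y_l^{(2)}}$, are the unique solution of
\begin{equation}
MK+KM^T=Q ,
\label{lyap}
\end{equation}
and
\begin{equation}
C(\tau)=s(|\tau|)\cos\omega_L\tau ,
\label{main}
\end{equation}
where $s(\tau)$ solves Eq.~(\ref{drift}) from $s=1+K_{ss}$, $h=w+K_{hs}$ and $d=K_{ds}$.

Our second result concerns the usual regime of SNS, where $|\Delta|$ exceeds all relaxation rates. Let $|\Delta|\to\infty$ at any fixed $\chi=\Omega^2/\Delta^2$, and set
\begin{align}
A&=\frac{A_0+\chi\gamma_o}{1+\chi}, & B&=\frac{B_0+\chi\alpha w/4}{1+\chi},\nonumber\\
Q_1&=\frac{\chi w^2(3\alpha+\chi\eta)}{6(1+\chi)^2}, & Q_2&=\frac{\chi\alpha w}{4(1+\chi)},
\label{AB}
\end{align}
where now $w=(\Gamma+\gamma_t)/(\bar\Gamma+\gamma_t+\chi\gamma_o)$. The Fourier transform of $C$ consists of exactly two lines,
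\begin{equation}
\mathrm{PSD}(\omega)=\sum_{j=\pm}\frac{W_j\gamma_j}{\gamma_j^2+(\omega-\omega_L)^2}+(\omega_L\to-\omega_L),
\label{psd}
\end{equation}
with half widths
\begin{equation}
\gamma_\pm=\tfrac12(A+a)\pm\tfrac12\sqrt{(A-a)^2+4Bb}\,.
\end{equation}
Their weights are given by
\begin{align}
W_-+W_+&=\frac1{1+\chi}+\xi ,\nonumber\\
\gamma_-W_-+\gamma_+W_+&=\frac{A}{1+\chi}-Bw+\frac{Q_1}2 .
\label{weights}
\end{align}
Here $\xi$ is the part of the variance due to interatomic correlations. With $D=Aa-Bb$,
\begin{equation}
\xi=\frac{(D+a^2)Q_1+2aBQ_2}{2(A+a)D},
\label{xi}
\end{equation}
and for all $\chi>0$, $n>0$ and $\bar n\ge0$,
\begin{equation}
0<\xi<w/2<1/2 .
\label{bound}
\end{equation}

These expressions simplify for weak excitation. The excited fraction is then $p\simeq\chi/4+p_r$. The first term is the virtual excitation by the probe, and
\begin{equation}
p_r=\bar n+\frac{3\chi\alpha}{8\Gamma}
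\end{equation}
is the real one, due to reabsorption and to absorption during collisions. To leading order in $\chi$, $\bar n$ and $\gamma_t/\Gamma$,
\begin{align}
\gamma_+&=\Gamma+\tfrac12(\alpha+\beta),\label{gplus}\\
\gamma_-&=\gamma_t+\tfrac14\chi f(2\Gamma+\beta)+4f(1-f)\,p_r\gamma_+ ,\label{gminus}\\
W_+&=4(1-f)^2p_r ,\qquad \xi=\frac{\chi\alpha f}{4\gamma_-},\label{weak}
\end{align}
where $f=(2\Gamma+3\alpha)/6\gamma_+$ lies between 0 and 1.

\paragraph{Derivation.}
We start with a single collision. Let $\ket0$ be the spin singlet, $\ket\mu=\sigma_{1\mu}\ket0$ the Cartesian triplet states and $P_T$ their projector. The interaction (\ref{V}) vanishes on the singlet. On the triplet it equals $-\Gamma(1-3\hat{\mathbf r}\hat{\mathbf r}^T)X/2k^3r^3$, which is real and traceless. Hence $U$ equals $u$ on the triplet with $X=1$, $u^*$ on the triplet with $X=-1$, and the identity elsewhere. Writing $U=1+m$ and using Schur's lemma,
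\begin{equation}
\cC\varrho=-\alpha\{X^2P_T,\varrho\}-i\alpha'[XP_T,\varrho]+\av{m\varrho m^\dagger}_c .
\label{C}
\end{equation}
We only need operators that are symmetric under exchange of the atoms. They have no element between the two triplets, whose exchange parities are opposite.

Within one triplet, the map $Y\mapsto\av{uYu^\dagger-Y}_c$ commutes with rotations. It annihilates the identity, and acts as a scalar on antisymmetric matrices and on traceless symmetric ones. The trace of $Y\mapsto uYu^\dagger$ is $|\tr u|^2$ over all matrices and $(|\tr u|^2-\tr uu^*)/2$ over the antisymmetric ones. The two scalars are therefore $-\beta$ and $-\eta$. They are unchanged if $u$ is replaced by $u^*$ or $u^\dagger$.

Next, we evaluate the one-body equation
\begin{equation}
\dot\rho=\cL\rho+\tr_2\cC(\rho\otimes\rho)
\label{boltz}
\end{equation}
for states with $\tr\rho_{eg}=0$. We use $P_T=(1+\mathcal S)/2$, where the spin swap $\mathcal S$ satisfies $\tr_2[\mathcal S(Y\otimes Z)]=ZY$. The $\alpha'$ term of Eq.~(\ref{C}) reduces to the Hamiltonian $\frac12\alpha'\rho_{eg}\tau^++\mathrm{h.c.}$, which leaves $\rho_{gg}$ and $\rho_{ee}$ unchanged. The last term of Eq.~(\ref{C}) stays in the one-excitation sector and does not affect $\rho_{eg}$. Collisions thus contribute
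\begin{align}
\dot\rho_{eg}={}&-\frac\alpha2(\rho_{eg}+\rho_{gg}\rho_{eg}+\rho_{eg}\rho_{ee})\nonumber\\
&-\frac{i\alpha'}2(\rho_{eg}\rho_{gg}-\rho_{ee}\rho_{eg}).
\label{coh}
\end{align}
In the one-excitation sector, $\hat s_1+\hat s_2$ is an antisymmetric triplet matrix, so it decays at the rate $\beta$. In that sector $\hat h_1+\hat h_2=\pm(\sigma_{1z}-\sigma_{2z})$ only connects singlet and triplet, so it is damped at the rate $\alpha$. The one-excitation parts of these operators have means $s-wh$ and $h-ws$ in $\rho\otimes\rho$. Per atom, collisions therefore give
\begin{equation}
\dot s=-\tfrac12\beta(s-wh),\qquad \dot h=-\tfrac12\alpha(h-ws).
\end{equation}
Since $\sum_\mu\sigma_\mu\sigma_z\sigma_\mu=-\sigma_z$, radiation adds $-\frac23(\bar\Gamma s-\Gamma h)$ to $\dot s$ and $-\frac13(\bar\Gamma h-\Gamma s)$ to $\dot h$. The probe adds
\begin{align}
\dot\rho_{eg}&=i\Delta\rho_{eg}-\tfrac i2\Omega(\sigma_x\rho_{gg}-\rho_{ee}\sigma_x),\nonumber\\
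\dot\rho_{gg}&=-\tfrac i2\Omega\sigma_x\rho_{eg}+\mathrm{h.c.},\nonumber\\
\dot\rho_{ee}&=\tfrac i2\Omega\rho_{eg}\sigma_x+\mathrm{h.c.}
\end{align}
Inserting the unpolarized state gives Eq.~(\ref{steady}). Linearizing with $\delta\rho_{gg}=(s+h)\sigma_z/4$, $\delta\rho_{ee}=(s-h)\sigma_z/4$ and $\delta\rho_{eg}=d\,\sigma_x\sigma_z/2$ gives Eq.~(\ref{drift}) for $\omega_L=0$.

No other variable couples to these four. Indeed, for $\omega_L=0$, both Eq.~(\ref{ME}) and $\rho$ are invariant under conjugation of all atoms by $\sigma_x$, and by $\hat h$. The operators $\hat s,\hat h,\hat d,\hat d^\dagger$ span the one-body sector that is odd under the first symmetry and even under the second. The Larmor term commutes with the rest of the generator and rotates $\sigma_z$ into $\sigma_y$, which belongs to another sector. It only produces the cosine in Eq.~(\ref{main}).

Out of equilibrium, collisions also create correlations of order $1/N$, as they do in classical gases \cite{gantsevich}. There are $N(N-1)/2$ pairs, so these correlations contribute to the noise at leading order. Appendix~\ref{appB} shows that, for $N\to\infty$, they obey $\dot K=-MK-KM^T+Q$ with
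\begin{equation}
Q_{jl}=\tr[(\hat y_j\otimes\hat y_l)R],\qquad R=\cC(\rho\otimes\rho),
\label{Qdef}
\end{equation}
and that two-time correlations evolve with $M$. The one-excitation block of $\rho\otimes\rho$ is $(pq+|c|^2\sigma_{1x}\sigma_{2x}X)/4$, and $\sigma_{1\mu}\sigma_{2\mu}=1-2\ket\mu\bra\mu$ on the triplet. Equation~(\ref{C}) then gives
\begin{align}
\bra{eg}R\ket{gg}&=-\tfrac14cq\,P_T(\alpha\sigma_{1x}+i\alpha'\sigma_{2x}),\nonumber\\
\bra{ee}R\ket{ge}&=-\tfrac14cp\,(\alpha\sigma_{1x}-i\alpha'\sigma_{2x})P_T,\nonumber\\
\bra{eg}R\ket{ge}&=\tfrac12\eta|c|^2\left(\ket x\bra x-\tfrac13P_T\right),
\end{align}
while $\bra{ee}R\ket{gg}$ and the four diagonal blocks vanish. The traces of the first two lines with $i\sigma_{1y}\sigma_{2z}$ are $cq(\alpha-i\alpha')/4$ and $-cp(\alpha+i\alpha')/4$. Their sum is $Q_{ds}$ and their difference is $Q_{dh}$. The trace of the third line with $\sigma_{1y}\sigma_{2y}$ is $Q_{dd^*}$. This proves Eq.~(\ref{Q}).

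Appendix~\ref{appA} shows that $e^{-Mt}$ decays at least at the rate $\gamma_t$, so $K(t)$ tends to the unique solution of Eq.~(\ref{lyap}). Within one atom, the symmetrized covariances of $\hat s,\hat h,\hat d$ with $\hat s$ are $1,w,0$. Adding $K$ gives the initial conditions of Eq.~(\ref{main}), which completes the first result.

We now let $|\Delta|\to\infty$ at fixed $\theta=\Omega/2\Delta$, so that $c\to\theta w$. The terms of order $\Delta$ in Eq.~(\ref{drift}) conserve $h$ and $\bar s=(s+4\theta\,\mathrm{Re}\,d)/(1+\chi)$. They vanish on the plane $d=\theta s$, where $\bar s=s$. Their two other eigenvalues are $\pm i\Delta\sqrt{1+\chi}$, and describe fast modes that do not contribute at fixed $\omega$. By first-order perturbation theory, the slow modes obey
\begin{equation}
\dot{\bar s}=-A\bar s+Bh,\qquad \dot h=-ah+b\bar s ,
\label{slow}
\end{equation}
whose decay rates are $\gamma_\pm$. The decay estimate of Appendix~\ref{appA} is uniform in $\Delta$, so $K$ stays bounded, and Eq.~(\ref{lyap}) forces its slow-fast block to be $O(1/\Delta)$. Equation~(\ref{Q}) gives $Q_{\bar s\bar s}=Q_1$, $Q_{\bar sh}=Q_2$ and $Q_{hh}=0$. With $\xi=K_{\bar s\bar s}$, the slow block of Eq.~(\ref{lyap}) reads
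\begin{gather}
2(A\xi-BK_{\bar sh})=Q_1,\qquad aK_{hh}=bK_{\bar sh},\nonumber\\
(A+a)K_{\bar sh}-BK_{hh}-b\xi=Q_2 ,
\end{gather}
which yields Eq.~(\ref{xi}). Equations~(\ref{weights}) are the values of $\bar s$ and $-\dot{\bar s}$ at $\tau=0$, where $\bar s=(1+\chi)^{-1}+\xi$ and $h=w+K_{\bar sh}$.

To prove Eq.~(\ref{bound}), let $\zeta=\chi\alpha/[2(1+\chi)]$. We have $a>b$, and $\gamma_o>3\alpha/4$ gives $A-B>\zeta$. Thus $D>a\zeta+B(a-b)>0$, and every term of Eq.~(\ref{xi}) is positive. Moreover $2Q_2=w\zeta$, and $\eta\le3\alpha$ gives $Q_1\le w\zeta$. Since $\zeta<A+a$, the numerator of Eq.~(\ref{xi}) is at most
\begin{equation}
w\zeta\,[a(A+a)+B(a-b)]<w(A+a)D ,
\end{equation}
as required.

Finally, for weak excitation, $a\simeq b\simeq f\gamma_+$ and $A\simeq B\simeq(1-f)\gamma_+$. To first order,
\begin{align}
A-B&=\gamma_t+2(1-f)\gamma_+p_r+\tfrac14\chi(2\Gamma+\beta),\nonumber\\
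a-b&=\gamma_t+2f\gamma_+p_r ,
\end{align}
and $\gamma_-=D/\gamma_+=f(A-B)+(1-f)(a-b)$ is Eq.~(\ref{gminus}). Also $Q_1\simeq2Q_2\simeq\chi\alpha/2$, and the second line of Eq.~(\ref{weights}) equals $\gamma_t+4(1-f)\gamma_+p_r+\chi f\gamma_+/2$. Equation~(\ref{weak}) follows.

\paragraph{Discussion.}
The three anomalies now have simple origins. First, the last term of Eq.~(\ref{gminus}) multiplies the excited fraction by a relaxation rate, and both grow with density. Even for $\bar n=0$, the linewidth therefore grows as $\chi n^2$ when $\alpha\gg\Gamma$, as long as the excitation remains weak. An excitation created in one collision goes on to depolarize other atoms before it decays, so this term involves at least three atoms. The resulting width is a relaxation rate shared by all atoms, in contrast with the inhomogeneous picture of Ref.~\cite{delpy24}.

Second, the broad line has a weight proportional to $p_r$ and is the spin noise of the excited atoms. Its two Lorentzians merge into one peak at zero frequency when $\gamma_+\ge\sqrt3\,\omega_L$. Its width contains no velocity, so it does not measure an interaction range. This interpretation can be tested in two ways. The width should grow linearly with $n$ from the value $\Gamma$. In addition, Eqs.~(\ref{gminus}) and (\ref{weak}) link the two lines through
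\begin{equation}
\gamma_--\gamma_t=\tfrac14\chi f(2\Gamma+\beta)+\frac{f}{1-f}\,W_+\gamma_+ ,
\end{equation}
which does not involve $\bar n$.

Third, the correlated variance $N\xi$ is positive and grows as $\chi n^2$ at low density, as proposed on empirical grounds in Ref.~\cite{delpy26}. Its sign can be understood from a dark state. The probe couples $\ket x\ket{gg}$ only to $\ket0(\ket{eg}-\ket{ge})$, and through it to $\ket x\ket{ee}$. The DDI vanishes on all three states. Collisional absorption thus spares the pairs in $\ket x$, for which $\sigma_{1z}\sigma_{2z}=+1$. On the other hand, $\Omega\to0$ at fixed $\bar n$ gives $K=0$ while the broadening and the broad line persist. These two features alone do not demonstrate correlations.

For numerical estimates only, we drop the time ordering in $U$, as in Anderson's theory \cite{anderson}. Then $u$ is symmetric with eigenvalues $1,e^{\pm i\varphi}$, and Eq.~(\ref{rates}) gives $\alpha=\pi\kappa/3$, $\alpha'=0$, $\beta=2\alpha$, $\eta=6\alpha/5$ and $f=1/3$. With $x=\pi^2n/2k^3$, we find $\gamma_+=\Gamma(1+x)$ and
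\begin{equation}
\gamma_--\gamma_t=\frac{\chi\Gamma}{18}(3+6x+4x^2)+\frac89\bar n\gamma_+ .
\end{equation}
We take $\Gamma/2\pi=6.07$\,MHz and the values of Ref.~\cite{delpy24}: $\Omega/2\pi=150$\,MHz, $\gamma_t/2\pi=0.25$\,MHz and the experimental detuning of $1.5$\,GHz, so that $\chi=0.01$. For $\omega_L/2\pi=9$\,MHz, the broad line peaks at zero frequency above $1.7\times10^{14}\,\mathrm{cm}^{-3}$. At $175^\circ$C ($3.3\times10^{14}\,\mathrm{cm}^{-3}$) its half width is 25\,MHz, against 14\,MHz measured. At $4\times10^{14}\,\mathrm{cm}^{-3}$ and for $\bar n=0$, we obtain $\xi\simeq0.024$ and a broadening of 0.28\,MHz, which is 28 times that of an isolated atom. The measured broadening, about 1.7\,MHz, requires $\bar n\simeq0.05$. This value is inferred from the data and is not a prediction.

The variance of Ref.~\cite{delpy26} reaches almost twice its linear extrapolation. By Eq.~(\ref{bound}), spin correlations in our model cannot produce this, whatever the values of $n$ and $\bar n$. In real rubidium, however, the one-atom Faraday variance itself depends on the excitation. Let $L_\mu$ be the lowering dipole operators of the $\mathrm D_2$ line, normalized so that $L_\mu L_\nu^\dagger=\delta_{\mu\nu}-\frac i2\epsilon_{\mu\nu\lambda}\sigma_\lambda$ in the ground level. Let $Y=\sum_FP_F/\Delta_F$, where $P_F$ projects on a ground hyperfine level and the detunings $\Delta_F$ are large compared with the excited-state splittings. The Faraday operator is the helicity-dependent part of the second-order light shift \cite{happer}. Omitting ground hyperfine coherences, which lie outside the detection band, its two blocks are
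\begin{equation}
\Phi_g=\sum_F\frac{P_F\sigma_zP_F}{2\Delta_F},\quad
\Phi_e=\frac i2L_x^\dagger YL_y+\mathrm{h.c.}
\end{equation}
Cyclicity of the trace gives
\begin{equation}
\tr\Phi_e^2=\tfrac12\tr Y^2+\tfrac18\tr(Y\sigma_zY\sigma_z).
\end{equation}
For $^{85}$Rb, $\tr(P_F\sigma_zP_{F'}\sigma_z)$ equals $28/9$, $10/9$ and $35/9$ for $(F,F')=(3,3)$, $(2,2)$ and $(3,2)$. At the experimental point $\Delta_3=-\Delta_2=\Delta$, the mean of $\Phi^2$ is then $19/(216\Delta^2)$ over the 12 ground states and $50/(216\Delta^2)$ over the 24 excited states.

Under purely incoherent, isotropic excitation, the one-atom state is uniform within each level. The product of such states commutes with any collision that conserves the number of excitations, so it is exactly stationary. Its Faraday variance is
\begin{equation}
\Big\langle\Big(\sum_i\Phi^{(i)}\Big)^2\Big\rangle=\frac{19N}{216\Delta^2}\Big(1+\frac{31}{19}\,p\Big).
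\label{D2}
\end{equation}
This is superlinear whenever $p$ grows with density, although the atoms are uncorrelated. The excited-state noise includes beats at the excited hyperfine intervals, up to 121\,MHz. This is consistent with the long spectral tail of Ref.~\cite{delpy26}, and with its suppression when the excited level is depopulated.

The comparison with experiment remains semi-quantitative. Our dynamical model omits the hyperfine structure, the $J'=3/2$ degeneracy and the attenuation of the probe, and it does not predict $\bar n$. It has no sharp density threshold, whereas the data of Ref.~\cite{delpy26} suggest one. Equation~(\ref{D2}) would need $p\simeq0.6$ to double the variance, so the full size of the measured excess is not explained here.

In summary, we have extended the two-atom simulations of dipolar spin noise to a closed-form solution for a macroscopic number of colliding atoms. It yields the broadening, the low-frequency component and the correlated variance from a single master equation, and fixes the sign and an upper bound for the latter. It also shows that the excited fraction must be measured before an excess of Faraday noise is attributed to interatomic correlations.

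\appendix

\section{Bounds on the rates and stability}\label{appA}

Split $u-1$ into its scalar, antisymmetric and traceless symmetric parts, and let $\ell_0,\ell_1,\ell_2$ be the averages $\av\cdot_c$ of their squared Frobenius norms. Unitarity and Eq.~(\ref{rates}) give
\begin{gather}
6\alpha=\ell_0+\ell_1+\ell_2,\qquad 6\beta=\ell_1+3\ell_2,\nonumber\\
10\eta=5\ell_1+3\ell_2 .
\end{gather}
Hence $0\le\eta\le3\alpha$, and $18\beta\ge3(\ell_1+\ell_2)=\av{9-|\tr u|^2}_c$.

Since $V$ is traceless, $\det u=1$. The normal to the collision plane is an eigenvector of $u$ with eigenvalue $e^{i\varphi}$, so $\alpha>0$ and $\tr u=e^{i\varphi}+t_0e^{-i\varphi/2}$ with $t_0\in[-2,2]$. It follows that
\begin{equation}
9-|\tr u|^2\ge4-4|\cos\tfrac32\varphi|\ge2\sin^2\tfrac32\varphi ,
\end{equation}
and integration gives $\beta\ge\pi\kappa/12$. In Frobenius norm on the triplet, $\|u-1\|\le\int\|V\|dt=\sqrt6\,\varphi$. Thus $1-\frac13\mathrm{Re}\tr u\le\min(2,\varphi^2)$ and $\alpha\le2\sqrt2\,\kappa<12\beta$.

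The eigenphases $\vartheta_j$ of $u$ sum to zero modulo $2\pi$, so the angles $\vartheta_j\pm\pi/3$ sum to $\pi$ modulo $2\pi$. The cosines of three such angles sum to at most $3/2$. This gives $\sqrt3\,|\mathrm{Im}\tr u|\le3-\mathrm{Re}\tr u$, which completes Eq.~(\ref{ineq}).

The second equation in (\ref{steady}) has exactly one root in $(0,1]$. Its left side vanishes at $w=0$ and is at least $\Gamma+\gamma_t$ at $w=1$. It is increasing because $|\partial_w\ln(\tilde\Delta^2+\gamma_o^2)|\le|\alpha'|/4\gamma_o<1$. The same equation gives
\begin{equation}
|c|^2\le\frac{w(1-w)(\Gamma+\gamma_t)}{4\gamma_o}\le wp\le pq ,
\end{equation}
so $\rho$ is a valid state.

For stability, let $E=s^2+(B_0/b)h^2+4|d|^2$. Equation~(\ref{drift}) gives
\begin{align}
\tfrac12\dot E={}&-B_0(s-h)^2-(A_0-B_0)s^2-\frac{B_0}b(a-b)h^2\nonumber\\
&-4\gamma_o|d|^2+\mathrm{Re}\,[c\,d^*(\alpha h-i\alpha's)] .
\end{align}
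Since $|c|^2\le p$ and $|\alpha'|\le\alpha$, the last term is at most $3\alpha|d|^2+\alpha p(s^2+h^2)/12$. We also have $A_0-B_0\ge\gamma_t+\beta p$, $a-b\ge\gamma_t+\alpha p$ and $4\gamma_o\ge4\gamma_t+3\alpha$. Finally $\beta\ge\alpha/12$, which implies $B_0/b\ge1/12$. Therefore $\dot E\le-2\gamma_tE$.

\section{The large-$N$ limit}\label{appB}

Estimates of this type are known for mean-field dynamics \cite{paul,benatti}. We give a direct proof. Choose a basis of Hermitian one-atom operators $F_j$ with $\tr\rho F_j=0$ and $\|F_j\|\le1$, and let $\bar F_j=N^{-1}\sum_iF_j^{(i)}$. We say that $N^{-k}$ times a monomial of degree $l$ in the $\bar F_j$ has \emph{order} $l+2k$.

A monomial can be expanded in sums restricted to distinct atoms, and conversely. This never lowers the order, because merging two indices costs a factor $1/N$ and lowers the degree by at most two. Apply the adjoint generator of Eq.~(\ref{ME}) to a restricted sum of degree $l$. Three kinds of terms appear.
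\begin{enumerate}
\item One-body terms have degree $l$ or $l-1$.
\item Collisions with a further atom give degree $l+1$, $l$ or $l-1$.
\item Collisions among the $l$ atoms carry a factor $1/N$ and give degree at least $l-2$.
\end{enumerate}
The terms of degree $l-1$ of the first two kinds cancel, up to a remainder proportional to $l/N$, because $\rho$ is stationary for Eq.~(\ref{boltz}). The generator therefore never lowers the order.

Let $\mu_r=\sum_ZN^{l-r}\av{Z^\dagger Z}$, where $Z$ runs over all monomials of degree $l\le r$, including the identity. Any term of order at least $2r$ can be written as $Z_1^\dagger YZ_2$, where $\|Y\|\le1$ and each $Z_i$ has the form $N^{(l-r)/2}Z$. By the Cauchy-Schwarz inequality, its mean is at most $\mu_r$ in modulus. Hence $\dot\mu_r\le c_r\mu_r$, with $c_r$ independent of $N$. Restricted sums of positive degree have zero mean in $\rho^{\otimes N}$, so $\mu_r=O(N^{-r})$ initially, and thus at any fixed time. In the same way, terms of order at least three have mean $O(\sqrt{\mu_1\mu_2})=O(N^{-3/2})$.

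For $l=2$, the terms of order exactly two are the linearization of Eq.~(\ref{boltz}), acting on either factor, and the constant $Q/N$ of Eq.~(\ref{Qdef}), which is of the third kind. Multiplying by $N$,
\begin{equation}
\dot K=-MK-KM^T+Q+O(N^{-1/2}).
\end{equation}
For $l=1$, the generator gives the same linear drift plus a remainder $Y$ of order at least two. The Cauchy-Schwarz and Kadison-Schwarz inequalities give
\begin{equation}
|\av{Y(t+\tau)\bar F_j(t)}|^2\le\av{YY^\dagger}_{t+\tau}\av{\bar F_j^2}_t=O(N^{-3}).
\end{equation}
The functions $N\av{\bar F_l(t+\tau)\bar F_j(t)}$ therefore obey the linearized equations in $\tau$, up to $O(N^{-1/2})$.

\end{document}
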